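\documentclass[11pt,reqno]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\og}{\mathring{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\A}{\mathsf A}
\newcommand{\I}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}
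\newcommand{\Mf}{\mathbf M}
\newcommand{\Mb}{\overline{\mathbf M}}
\newcommand{\Mh}{\widehat{\mathbf M}}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}

\title[The Feigin--Frenkel homomorphism for double loop algebras]
{A direct construction of the Feigin--Frenkel homomorphism for double loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young constructed an analog of the Feigin--Frenkel homomorphism for the loop
algebra of an untwisted affine algebra, by showing cohomologically that a certain
anomaly can be cancelled. We give the cancelling one-form in closed form, and
verify it using a trace identity and a weight argument. The proof uses no Lie
algebra cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
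\tableofcontents

\section{Introduction and overview}

This paper gives a short, self-contained proof of the main theorem of
\cite{You}, for every untwisted affine algebra. The idea is easiest to see in
finite type, so we begin there.

\subsection{}\label{sec:finite}
A finite-dimensional simple Lie algebra $\g=\n_-\oplus\h\oplus\n_+$ acts by
polynomial vector fields on the big cell of its flag variety. Each vector field
$x$ defines a state $\hat x$ of a $\beta\gamma$-system, and double contractions
give $\hat x_{(1)}\hat y=-\tr(M_xM_y)$, where $M_x$ is the Jacobian matrix of
$x$. By the theorem of Wakimoto \cite{Wak} and Feigin and Frenkel \cite{FF},
there are one-forms $\phi(y)$, zero for $y\in\h\oplus\n_+$, such that the states
$\theta(y)=\hat y+\phi(y)$ obey the current algebra relations at level $-h^\vee$.

There is only one candidate for $\phi$. The vector fields $x\in\n_+$ frame the
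big cell, and for such $x$ the required first product reads
\[
\iota_x\phi(y)=\tr(M_xM_y)-h^\vee\kappa(x,y),
\]
with $\kappa$ the normalized invariant form. We take this as the definition of
$\phi$, and observe that the other relations then hold automatically. Indeed, the
error $B(x,y)=\theta(x)_{(1)}\theta(y)+h^\vee\kappa(x,y)$ vanishes when either
argument is in $\n_+$, and also on $\h\times\h$. So its values have no constant
term. Because zeroth products are derivations of first products, these values span
an $\n_+$-submodule of the polynomial ring. Every nonzero submodule contains the
constants, so $B=0$. The same derivation property then forces the zeroth products
to be correct.

\subsection{}
When $\g$ is of untwisted affine type the big cell is infinite-dimensional and
$\tr(M_xM_y)$ diverges. Young's remedy is to let $\g$ act on two opposite big
cells at once. The resulting vector field $\varrho(y)$ is the sum of a linear
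part and a remainder of \emph{widening gap}. He promotes the linear parts to
independent currents of level zero, and so obtains a vertex algebra $\Mb$. His
main result \cite[Theorems 28 and 29]{You} is that $\varrho$ can be corrected by
one-forms to give a homomorphism of vertex algebras
\[
\VV_0^{\g,0}\longrightarrow\Mb
\]
from the vacuum Verma module of level zero over the loop algebra of $\g$. The
precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below.

To run the argument of \S\ref{sec:finite} in this setting, we need to divide the
double contractions between the two cells without losing the derivation property.
We do this by inserting into the trace a diagonal matrix with entries
$1,\frac12,0$. The only obstruction is the trace of a self-adjoint operator times
a skew-adjoint one, and it vanishes (Lemma~\ref{lem:inv}). The correction is then
given by the finite sum \eqref{eq:phi}.

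\subsection{}
Let us describe the relation to earlier work. The theorem and all the objects in
its statement are due to Young. His proof, which is the only one we know of,
adapts that of Feigin and Frenkel \cite[Chapter 5]{Fre}. It passes through a ghost
system, a completed local Chevalley--Eilenberg complex, an identification of
coinduced modules, the Hochschild--Serre spectral sequence and an equivariant
subcomplex. Section~\ref{sec:proof} replaces all of these. We also reprove the
preliminary facts we need, including the widening gap theorem
\cite[Theorem 10]{You}, so no result of \cite{You} is assumed. Franzini
\cite{Fra} has shown, starting from Young's correction, that the divergent first
products on a single cell vanish after $\zeta$-function regularization.

In finite type, explicit corrections were found by de Boer and Feh\'er
\cite{dBF} and by Petersen, Rasmussen and Yu. The latter solve the double-pole
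condition for $\phi$ exactly as in \S\ref{sec:finite}
\cite[eqs.~(49)--(52)]{PRY}, and \eqref{eq:phi} is the affine analog of their
formula. Fixing a lift by orthogonality to a frame, and then showing that a first
product is constant, is also the method of Gorbounov, Malikov and Schechtman for
the two current algebras on a group \cite[Theorem 2.5]{GMS1}. The derivation
property is one of their axioms for a vertex algebroid \cite{GMS2}. The
obstruction in Lemma~\ref{lem:inv} is a value of the familiar cocycle of Kac and
Peterson \cite{KP}. What we add is the formal argument that the candidate
satisfies all the relations, and the division of the trace which makes that
argument available in affine type.

\subsection{}
Sections~\ref{sec:cell} and~\ref{sec:double} construct $\varrho$.
Section~\ref{sec:va} computes the relevant products in $\Mb$ and states the
theorem, and Section~\ref{sec:proof} proves it. Appendix~\ref{sec:app} checks that
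the infinite sums in $\Mb$ are compatible with the vertex algebra axioms.

\section{Vector fields on the big cell}\label{sec:cell}

\subsection{Notation}
Let $\og$ be a finite-dimensional simple complex Lie algebra and
\[
\g=\og[t,t^{-1}]\oplus\CC\mathsf k\oplus\CC\mathsf d=\n_-\oplus\h\oplus\n_+
\]
the untwisted affine algebra, with root lattice $Q$ and standard invariant form
$\kappa$ \cite{Kac}. Let $\sigma$ be the Cartan involution, which exchanges the
Chevalley generators $e_i,f_i$ and is $-1$ on $\h$. \emph{Weight} refers to the
$Q$-gradation, with its usual partial order, and \emph{degree} to the eigenvalue
of $\ad\mathsf d$.

Choose a Cartan--Weyl basis $\{J_a\}_{a\in\mathcal I}$ of $\og$ which $\sigma$
permutes up to signs. For $i=(a,n)$ in $\I:=\mathcal I\times\ZZ$, put
$J_i=J_a\otimes t^n$, $n_i=n$ and $|i|=|n|$, and let $\wt i$ be the weight of
$J_i$. Write $\I=\A_-\sqcup\A_0\sqcup\A_+$ according as $J_i$ lies in $\n_-$,
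$\h$ or $\n_+$. Set
\[
\cO=\CC[X^i]_{i\in\I},\quad \Omega=\bigoplus_{i\in\I}\cO\,dX^i,\qquad
\cO_\pm=\CC[X^i]_{i\in\A_\pm},\quad \Omega_\pm=\bigoplus_{i\in\A_\pm}\cO_\pm\,dX^i,
\]
where $X^i$ and $dX^i$ have weight $-\wt i$. Thus all weights of $\Omega_+$ are
$<0$, all weights of $\cO_+$ are $\le0$, and the weight-zero part of $\cO_+$ is
$\CC$. A \emph{vector field} is a derivation, that is, a possibly infinite sum
$v=\sum_k v^kD_k$ with $D_k=\partial/\partial X^k$ and each $v^k$ a polynomial.

\subsection{The action}
Fix a total order $\prec$ on $\A_+$ along which $n_i$ is non-decreasing; the order
used in \cite{You} is one such. The generic point of the big cell is the ordered
product
\[
g=\prod_{i\in\A_+}\exp(X^iJ_i).
\]
We compute in $\cO_+\otimes\g$, completed in the direction of positive degree in
$\g$, and write $gyg^{-1}$ for the adjoint action. In any given degree only
finitely many factors of $g$ contribute, each polynomially. Define one-forms
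$\vartheta^k\in\Omega_+$ by
\[
g^{-1}dg=\sum_{i\in\A_+}dX^i\;g_{\succ i}^{-1}J_i\,g_{\succ i}
=\sum_{k\in\A_+}\vartheta^kJ_k ,
\]
where $g_{\succ i}$ is the product of the factors after the $i$th. The form
$\vartheta^k$ has weight $-\wt k$, and it differs from $dX^k$ by a combination of
the finitely many $dX^i$ with $\wt i<\wt k$. So the $\vartheta^k$ are an
$\cO_+$-basis of $\Omega_+$. Hence for each $y\in\g$ there is a unique derivation
$\rho(y)$ of $\cO_+$ with
\begin{equation}\label{eq:rho}
\rho(y)(g)\,g^{-1}=(gyg^{-1})_+ ,
\end{equation}
where $(\cdot)_+$ is the projection to $\n_+$ along $\n_-\oplus\h$. This says
that $\rho(y)$ is right multiplication by $y$, modulo left multiplication by
$\n_-\oplus\h$, so $\rho$ is the realization of \cite[\S2]{You}.

\begin{lem}\label{lem:rho}
The map $\rho$ is a weight-preserving homomorphism of Lie algebras. For
$i,k\in\A_+$ and $h\in\h$,
\[
\iota_{\rho(J_i)}\vartheta^k=\delta_i^k,\qquad
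\rho(h)X^k=-\langle\wt k,h\rangle X^k .
\]
In particular, a form in $\Omega_+$ killed by $\iota_{\rho(x)}$ for all
$x\in\n_+$ is zero.
\end{lem}

\begin{proof}
Since $g$ has total weight zero, $\rho$ preserves weights. Put $u_y=gyg^{-1}$ and
$p_y=(u_y)_+$. Then $\rho(x)u_y=[p_x,u_y]$, so
\begin{align*}
[\rho(x),\rho(y)](g)\,g^{-1}&=\rho(x)p_y-\rho(y)p_x-[p_x,p_y]\\
&=\bigl([u_x,u_y]-[u_x-p_x,u_y-p_y]\bigr)_+=p_{[x,y]},
\end{align*}
because $\n_-\oplus\h$ is a subalgebra. For $x\in\n_+$, \eqref{eq:rho} reads
$g^{-1}\rho(x)(g)=x$. For $h\in\h$, it reads $\rho(h)(g)=gh-hg$. These give the
two formulas.
\end{proof}

\subsection{Widening gap}
A family of polynomials $(v^k)$, or the vector field $\sum_kv^kD_k$, has
\emph{widening gap} if, for every $K$, all but finitely many of the $v^k$ involve
only variables $X^j$ with $|j|<|k|-K$. For $y\in\g$ let $S_y$ be the matrix of
$-\ad y$ on $\og[t,t^{-1}]$, so that $[J_j,y]\equiv\sum_k(S_y)^k_jJ_k$ modulo
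$\CC\mathsf k$.

\begin{prop}\label{prop:gap}
For each $y\in\g$, the family $\rho(y)X^k-\sum_{j\in\I}(S_y)^k_jX^j$, indexed by
$k\in\A_+$, has widening gap.
\end{prop}

\begin{proof}
We may assume that $y$ has degree $r$ and that $n_k\ge|r|+2$. Put
$m=\lfloor(n_k+|r|)/2\rfloor+1$, so that $|r|<m\le n_k<2m-|r|$. Call an
expression \emph{low} if it involves only variables with $|j|<m+|r|$. Since $m$
grows like $n_k/2$, it is enough to show that the $k$th polynomial is low.

Write $g=g_1g_2$, where $g_1$ collects the factors with $n_i<m$. The element
$g_2yg_2^{-1}-y$ lies in degrees $\ge m+r>0$, so \eqref{eq:rho} can be rearranged
as
\[
\rho(y)(g_2)\,g_2^{-1}-(g_2yg_2^{-1}-y)
=g_1^{-1}\bigl((g_1yg_1^{-1})_+-\rho(y)(g_1)\,g_1^{-1}\bigr)g_1 .
\]
By homogeneity, $\rho(y)X^i$ involves only variables with $n_j\le n_i-r$. So the
right side is low. Modulo degrees $\ge2m-|r|$, the left side is
$\rho(y)\xi-[\xi,y]$, where $\xi=\sum_{n_j\ge m}X^jJ_j$. Taking the coefficient of
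$J_k$, we see that $\rho(y)X^k-\sum_{n_j\ge m}(S_y)^k_jX^j$ is low. Any remaining
term $(S_y)^k_jX^j$ has $0<n_k-r=n_j<m$ and is low as well.
\end{proof}

\section{Doubling and traces}\label{sec:double}

\subsection{The doubled action}
Let $\Sigma$ be the matrix of $\sigma$ on $\og[t,t^{-1}]$. Let $\tau$ be the
involution of $\cO$, and of $\Omega$, given by $\tau X^k=\sum_j\Sigma^k_jX^j$. It
exchanges $\cO_+$ and $\cO_-$ and reverses weights. Extend $\rho(y)$ to $\cO$ by
letting it kill the other variables, and define
\[
\varrho(y)=\rho(y)+\tau\rho(\sigma y)\tau,\qquad
\lambda(y)=\sum_{j,k\in\I}(S_y)^k_jX^jD_k .
\]
The two summands of $\varrho$ act on disjoint sets of variables, so $\varrho$ is a
homomorphism. We have $\tau\varrho(y)\tau=\varrho(\sigma y)$ and
$\tau\lambda(y)\tau=\lambda(\sigma y)$. Therefore, by Proposition~\ref{prop:gap}
and Lemma~\ref{lem:rho},
\begin{equation}\label{eq:gap}
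\varrho(y)-\lambda(y)\ \text{ has widening gap, and is zero for }y\in\h .
\end{equation}

The vector fields $\lambda(y)$ belong to the Lie algebra
$\fl\cong\mathfrak{gl}(\og)[t,t^{-1}]\rtimes\CC\sD$ with basis
\[
\sS^a_{b,n}=\sum_{m}X^{a,m-n}D_{b,m},\qquad
\sD=\lambda(\mathsf d)=-\sum_{a,m}mX^{a,m}D_{a,m}.
\]
Let $\overline{\Der}\,\cO$ be the space of vector fields of widening gap. It meets
$\fl$ in zero, and we set $\cD=\overline{\Der}\,\cO\oplus\fl$. By \eqref{eq:gap},
$\varrho$ takes values in $\cD$.

\subsection{Matrices}
We use $\I\times\I$ matrices $F=(F^k_j)$ over $\cO$, with $k$ the row index. Let
$\cR$ consist of those for which there is a $K$ such that $F^k_j=0$ whenever
$|j|>|k|+K$. Their rows are finite, and they form an algebra. Let
$\cW\subset\cR$ consist of those which, for \emph{every} $K$, have only finitely
many nonzero entries with $|j|\ge|k|-K$. The trace of a matrix in $\cW$ is a
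finite sum.

\begin{lem}\label{lem:tr}
If $W\in\cW$ and $F\in\cR$, then $WF$ and $FW$ lie in $\cW$, and
$\tr(WF)=\tr(FW)$. The same holds if $W$ has entries in $\Omega$.
\end{lem}

\begin{proof}
Let $K'$ be the constant for $F$, and consider terms with $|j|\ge|k|-K$. A nonzero
term $W^k_iF^i_j$ has $|i|\ge|k|-K-K'$. This leaves finitely many $(k,i)$, and so
finitely many $j$. A nonzero term $F^k_iW^i_j$ has $|j|\ge|i|-K-K'$. This leaves
finitely many $(i,j)$, and so finitely many $k$. In particular the double sum
$\sum W^k_iF^i_k$ is finite and may be reordered.
\end{proof}

The Jacobian of a vector field $v$ is the matrix $(M_v)^k_j=D_jv^k$. It lies in
$\cW$ exactly when $v$ has widening gap. Letting vector fields act on matrices
entry by entry, we have
\begin{equation}\label{eq:jac}
M_{[v,w]}=vM_w-wM_v+[M_w,M_v].
\end{equation}
For $v\in\cD$, let $S_v\in\cR$ be the (constant) Jacobian of its component in
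$\fl$. Then $M_v-S_v\in\cW$. By \eqref{eq:jac} and Lemma~\ref{lem:tr}, $\cD$ is a
Lie algebra with ideal $\overline{\Der}\,\cO$. Lemma~\ref{lem:tr} also shows that
\[
M_vM_w-S_vS_w=(M_v-S_v)M_w+S_v(M_w-S_w)
\]
lies in $\cW$, and that its trace is symmetric in $v$ and $w$.

\section{The vertex algebra and the main theorem}\label{sec:va}

\subsection{The vertex algebra $\Mb$}
Take generators $\beta_i[N]$, $\gamma^i[N]$ and $\ell[N]$, for $i\in\I$,
$\ell\in\fl$ and $N\in\ZZ$, whose nonzero commutators are
\begin{gather*}
[\beta_i[N],\gamma^j[N']]=\delta^j_i\delta_{N+N',0},\qquad
[\ell[N],\ell'[N']]=[\ell,\ell'][N+N'],\\
[\ell[N],\gamma^k[N']]=\sum_j(S_\ell)^k_j\gamma^j[N+N'],\qquad
[\ell[N],\beta_j[N']]=-\sum_k(S_\ell)^k_j\beta_k[N+N'].
\end{gather*}
Let $\Mf$ be the module induced from a vector $\vac$ killed by $\beta_i[N]$,
$\gamma^i[N+1]$ and $\ell[N]$ for $N\ge0$. It is a vertex algebra in the standard
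way \cite{KacVA}, with translation operator $T$. It is graded by \emph{depth}, a
mode $[N]$ having depth $-N$.

Young's vertex algebra $\Mb$ \cite[\S\S4.8--4.9]{You} is generated by $\Mf$ and
the infinite sums $\sum_kP^k\beta_k[-1]\vac$, where the $P^k$ are polynomials in
the creation operators $\gamma^j[-N]$ forming a family of bounded depth and
widening gap. Products are computed term by term; see Appendix~\ref{sec:app}.

\subsection{Products in depth one}
Identify $f\in\cO$ with $f(\gamma[0])\vac$, and $f\,dX^i\in\Omega$ with
$f(\gamma[0])\gamma^i[-1]\vac$, so that $T=d$ on $\cO$. Define
$\jmath:\cD\to\Mb$ by
\[
\jmath(v+\ell)=\sum_kv^k(\gamma[0])\beta_k[-1]\vac+\ell[-1]\vac,
\qquad v\in\overline{\Der}\,\cO,\ \ell\in\fl .
\]
We write $L_v$ for the Lie derivative.

\begin{lem}\label{lem:ope}
For $v,w\in\cD$ and $\alpha,\alpha'\in\Omega$,
\begin{align*}
(\jmath v+\alpha)_{(1)}(\jmath w+\alpha')
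 &=-\tr(M_vM_w-S_vS_w)+\iota_v\alpha'+\iota_w\alpha,\\
(\jmath v+\alpha)_{(0)}(\jmath w+\alpha')
 &=\jmath[v,w]-\tr(dM_v\,M_w)+L_v\alpha'-\iota_w\,d\alpha .
\end{align*}
\end{lem}

\begin{proof}
Both traces are finite sums by Lemma~\ref{lem:tr}. Two one-forms have zero
products. If $v$ and $w$ have widening gap, we use Wick's theorem. The single
contractions of $\jmath v$ with $\jmath w$ give $\jmath[v,w]$. The double
contraction is
\[
-(z-z')^{-2}\sum_{j,k}(M_v)^k_j(z)\,(M_w)^j_k(z'),
\]
and its expansion about $z=z'$ gives the two traces. The contractions of
$\jmath v$ with $\alpha'$ give $\iota_v\alpha'$ and $L_v\alpha'$.

If $v\in\fl$, we use the commutation relations. The mode $v[0]$ acts on
$\gamma^i[0]$, $\gamma^i[-1]$, $\beta_i[-1]$, $\ell[-1]$ as $L_v$ acts on $X^i$,
$dX^i$, $D_i$, $\ell$. This gives the second formula, since $dM_v=0$. Also
$v[1]\alpha'=\iota_v\alpha'$ and $v[1]\ell[-1]\vac=0$, while for $w$ of widening
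gap
\begin{equation}\label{eq:mixed}
v[1]\jmath w=\sum_{i,j,k}(M_w)^k_j(S_v)^j_i\,\gamma^i[1]\beta_k[-1]\vac=-\tr(M_wS_v).
\end{equation}
The other cases follow from skew-symmetry, which in depth one reads
$A_{(1)}A'=A'_{(1)}A$ and $A_{(0)}A'+A'_{(0)}A=d(A_{(1)}A')$. The right sides in
the lemma obey these same rules.
\end{proof}

\begin{rem}
Our formulas differ from those printed in \cite{You} in two places, both forced by
the commutation relations there. The vector field $\sD$ carries a minus sign, which
is needed for $[\sD,\sS^a_{b,n}]=n\sS^a_{b,n}$. And the mixed term
\eqref{eq:mixed} is absent from the expansion in the proof of
\cite[Lemma 27]{You}, although such contractions are included in the computation
of \cite[Appendix A]{You}.
\end{rem}

\subsection{Main theorem}
The space $\sV=\cO\oplus\Omega\oplus\jmath(\cD)$, written $\Mb[\le1]$ in
\cite{You}, is closed under the non-negative products. Its Lie algebra of formal
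modes is
\[
\cL(\sV)=\Bigl(\sum_{n\ge0}T^n\sV\Bigr)\otimes\CC((s))\Big/\operatorname{Im}(T+\partial_s),
\]
where, for $A,A'\in\sV$,
\begin{equation}\label{eq:modes}
[A\otimes f,A'\otimes f']=A_{(0)}A'\otimes ff'+A_{(1)}A'\otimes(\partial_sf)f'.
\end{equation}
By Lemma~\ref{lem:ope}, it is an extension of $L\cD=\cD\otimes\CC((s))$ by the
abelian ideal $\cL(\cO\oplus\Omega)$. Pulling back along $\varrho$ gives an
extension of $L\g=\g\otimes\CC((s))$,
\begin{equation}\label{eq:ext}
0\to\cL(\cO\oplus\Omega)\to\widetilde{L\g}\to L\g\to0 .
\end{equation}

\begin{thm}\label{thm:main}
There is a weight-preserving linear map $\varphi:\g\to\Omega$ with
\[
\varphi(\h)=0,\qquad\varphi(\n_\mp)\subset\Omega_\pm,\qquad
\varphi\circ\sigma=\tau\circ\varphi,
\]
such that $\theta=\jmath\circ\varrho+\varphi$ satisfies, for all $x,y\in\g$,
\begin{equation}\label{eq:main}
\theta(x)_{(0)}\theta(y)=\theta([x,y]),\qquad\theta(x)_{(1)}\theta(y)=0 .
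\end{equation}
\end{thm}

We prove this in Section~\ref{sec:proof}. The remaining assertions of
\cite[Theorems 28 and 29]{You} follow at once.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[(i)]
\item The map $y\otimes f\mapsto\theta(y)\otimes f$ is a homomorphism of Lie
algebras $L\g\to\cL(\sV)$. It splits \eqref{eq:ext}, so the cocycle of that
extension is trivial.
\item The assignment $y[-1]\vac\mapsto\theta(y)$ extends to a homomorphism of
vertex algebras $\VV_0^{\g,0}\to\Mb$ which preserves depth and weight. Here
$\theta(\mathsf k)=0$ and $\theta(\mathsf d)=\sD[-1]\vac$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is \eqref{eq:modes} together with \eqref{eq:main}. For (ii), the
commutator formula shows that the modes $\theta(y)_{(N)}$ make $\Mb$ a module over
$\g[s,s^{-1}]$ in which $\g[s]$ kills $\vac$. So there is a module map
$\VV_0^{\g,0}\to\Mb$ fixing $\vac$. It intertwines the generating fields, hence
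their derivatives and normally ordered products, hence all fields.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $x\in\g$ we write $xf$, $\iota_x$, $L_x$ and $M_x$ for the operations and the
Jacobian of $\varrho(x)$. Braces denote anticommutators.

\subsection{Dividing the anomaly in two}
Let $\eps$ be the diagonal matrix with entries $1,\frac12,0$ on
$\A_+,\A_0,\A_-$ respectively. Define
\[
\eta(x,y)=-\tfrac12\tr\bigl(\eps\,(\{M_x,M_y\}-\{S_x,S_y\})\bigr),\qquad
\omega(x,y)=-\tr(\eps\,dM_x\,M_y).
\]
The matrix $M_x$ is block diagonal. Its $\A_\pm$ block has entries in $\cO_\pm$,
and its $\A_0$ block is zero. So $M_x$ commutes with $\eps$, while $\eta$ takes
values in $\cO_+$ and $\omega$ in $\Omega_+$. Both maps preserve weights, since
$(M_x)^k_j$ has weight $\wt x+\wt j-\wt k$. The map $\eta$ is symmetric, and
$\eta(\h,\h)=0$ by \eqref{eq:gap}. Since $M_{\sigma x}=\Sigma\,\tau(M_x)\Sigma$,
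$S_{\sigma x}=\Sigma S_x\Sigma$ and $\Sigma\eps\Sigma=1-\eps$, we have
\begin{equation}\label{eq:halves}
\begin{aligned}
\eta(x,y)+\tau\eta(\sigma x,\sigma y)&=-\tr(M_xM_y-S_xS_y),\\
\omega(x,y)+\tau\omega(\sigma x,\sigma y)&=-\tr(dM_x\,M_y).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:inv}
For all $x,y,z\in\g$,
\begin{gather}
d\eta(x,y)=\omega(x,y)+\omega(y,x),\label{eq:skew}\\
z\,\eta(x,y)-\eta([z,x],y)-\eta(x,[z,y])=\iota_x\omega(z,y)+\iota_y\omega(z,x).
\label{eq:inv}
\end{gather}
\end{lem}

\begin{proof}
The first identity follows from Lemma~\ref{lem:tr} and $[M_x,\eps]=0$. For the
second, put $G=\{M_x,M_y\}$ and $G_0=\{S_x,S_y\}$. By \eqref{eq:jac} and
$S_{[z,x]}=[S_x,S_z]$,
\begin{align*}
zG&=\{M_{[z,x]},M_y\}+\{M_x,M_{[z,y]}\}+\{xM_z,M_y\}+\{M_x,yM_z\}-[G,M_z],\\
0=zG_0&=\{S_{[z,x]},S_y\}+\{S_x,S_{[z,y]}\}-[G_0,S_z].
\end{align*}
Subtract, and apply $-\frac12\tr(\eps\,\cdot)$. The result is \eqref{eq:inv}, up
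to half of
\begin{align*}
\tr\bigl(\eps\,([G,M_z]-[G_0,S_z])\bigr)
&=\tr\bigl(\eps\,[G-G_0,M_z]\bigr)+\tr\bigl(\eps\,[G_0,M_z-S_z]\bigr)\\
&=\tr\bigl((G-G_0)[M_z,\eps]\bigr)+\tr\bigl(G_0[M_z-S_z,\eps]\bigr)\\
&=-\tr\bigl(G_0[S_z,\eps]\bigr).
\end{align*}
Here cyclicity applies because $G-G_0$ and $M_z-S_z$ lie in $\cW$. The matrix
$[S_z,\eps]$ has finitely many nonzero entries. Now take adjoints with respect to
$\kappa$ on $\og[t,t^{-1}]$. We have $S_u^*=-S_u$ for all $u\in\g$, and
$\eps^*=1-\eps$. So $G_0$ is self-adjoint and $[S_z,\eps]$ is skew-adjoint, and
the last trace is zero.
\end{proof}

\subsection{The correction}
Define $\phi:\g\to\Omega_+$ and $\varphi:\g\to\Omega$ by
\begin{equation}\label{eq:phi}
\phi(y)=-\sum_{i\in\A_+}\eta(J_i,y)\,\vartheta^i,\qquad
\varphi=\phi+\tau\circ\phi\circ\sigma .
\end{equation}
For homogeneous $y$, the coefficient $\eta(J_i,y)$ vanishes unless
$\wt i\le-\wt y$. So the sum is finite, and $\phi(\h\oplus\n_+)=0$. As $\phi$
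preserves weights, $\varphi$ has all the properties listed in
Theorem~\ref{thm:main} before \eqref{eq:main}. Put
\begin{align*}
B(x,y)&=\eta(x,y)+\iota_x\phi(y)+\iota_y\phi(x)\ \in\cO_+,\\
\Gamma(x,y)&=\omega(x,y)+L_x\phi(y)-\iota_y\,d\phi(x)-\phi([x,y])\ \in\Omega_+ .
\end{align*}
By Lemma~\ref{lem:ope} and \eqref{eq:halves},
\begin{align*}
\theta(x)_{(1)}\theta(y)&=B(x,y)+\tau B(\sigma x,\sigma y),\\
\theta(x)_{(0)}\theta(y)-\theta([x,y])&=\Gamma(x,y)+\tau\Gamma(\sigma x,\sigma y).
\end{align*}
It therefore remains to prove that $B=0$ and $\Gamma=0$.

The identities of Lemma~\ref{lem:inv} carry over to $B$ and $\Gamma$:
\begin{gather}
dB(x,y)=\Gamma(x,y)+\Gamma(y,x),\label{eq:skewB}\\
zB(x,y)-B([z,x],y)-B(x,[z,y])=\iota_x\Gamma(z,y)+\iota_y\Gamma(z,x).\label{eq:invB}
\end{gather}
Indeed, the terms involving $\phi$ agree in \eqref{eq:skewB} because
$L_x=d\iota_x+\iota_xd$. They agree in \eqref{eq:invB} because
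$[L_z,\iota_x]=\iota_{[z,x]}$ and $\iota_x\iota_y=-\iota_y\iota_x$.

\subsection{Vanishing of $B$ and $\Gamma$}
By Lemma~\ref{lem:rho} and \eqref{eq:phi}, $\iota_x\phi(y)=-\eta(x,y)$ for
$x\in\n_+$. Hence
\[
B(\n_+,\g)=B(\g,\n_+)=0 .
\]
Also $B(\h,\h)=\eta(\h,\h)=0$. Finally $\Gamma(\n_+,\n_+)=0$, since $\Omega_+$ has
no positive weights. We now apply \eqref{eq:invB} three times.

\emph{First, take $z,x\in\n_+$.} Every term but one vanishes, which leaves
$\iota_x\Gamma(z,y)=0$. This holds for all $x\in\n_+$, so $\Gamma(\n_+,\g)=0$ by
Lemma~\ref{lem:rho}. Then $\Gamma(\g,\n_+)=0$ by \eqref{eq:skewB}.

\emph{Second, take $z\in\n_+$.} The right side of \eqref{eq:invB} now vanishes. So
the values of $B$ span a graded subspace $E\subset\cO_+$ which is stable under
$\n_+$. Its weight-zero part is zero: if $x$ and $y$ have opposite weights, then
either one of them is in $\n_+$ or both are in $\h$. Suppose $E\ne0$, and choose a
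nonzero $f\in E$ of maximal weight. Then $\iota_z\,df=zf=0$ for all $z\in\n_+$, so
$df=0$ by Lemma~\ref{lem:rho}. Thus $f$ is constant and has weight zero, a
contradiction. Hence $B=0$.

\emph{Third, take $x\in\n_+$.} Since $B=0$ and $\Gamma(z,x)=0$, we get
$\iota_x\Gamma(z,y)=0$ for all $y,z\in\g$. Hence $\Gamma=0$, and
Theorem~\ref{thm:main} is proved.\qed

\begin{exmp}
On the Chevalley generators, \eqref{eq:phi} reduces to
$\phi(f_i)=-\eta(e_i,f_i)\,dX^{e_i}$. The coefficient is a constant, so it can be
evaluated at $X=0$. For $\g=\widehat{\mathfrak{sl}}_2$, with the ordering of
\cite{You}, one finds
\[
\eta(e_1,f_1)=2\bigl(\tfrac34+\tfrac14\bigr)=2,\qquad
\eta(e_0,f_0)=2\bigl(1+\tfrac34+\tfrac14\bigr)=4 .
\]
These agree with the values $\phi(f_1)=-2\,dX^{E,0}$ and $\phi(f_0)=-4\,dX^{F,1}$
given in \cite[\S1.4]{You}.
\end{exmp}

\appendix

\section{Term-by-term products}\label{sec:app}

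The statement of the theorem presupposes that $\Mb$ is a vertex algebra. For
completeness we check this, by exhibiting a vertex algebra which contains its
generators.

Fix a PBW basis of $\Mf$ consisting of monomials in the creation operators. For a
monomial $a$, let $p(a)$ be the largest $|k|$ among its factors $\beta_k$, and
$q(a)$ the largest $|j|$ among its factors $\gamma^j$, either being zero if there
is no such factor. Let $\nu(a)$ be the sum of $|n|$ over its factors
$\sS^b_{c,n}$. Call a set of monomials \emph{admissible} if depth and $\nu$ are
bounded on it and if, for every $K$, only finitely many of its members have
$p(a)-q(a)\le K$. Let $\Mh$ be the space of formal linear combinations supported
on admissible sets. It contains the generators of $\Mb$.

\begin{lem}
Term-by-term products are well defined on $\Mh$ and make it a vertex algebra.
\end{lem}

\begin{proof}
Let $a$ and $a'$ run over admissible sets. Put $p=\max(p(a),p(a'))$ and
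$q=\max(q(a),q(a'))$, and let $\Lambda$ be a bound for $\nu(a)+\nu(a')$. For each
$K$, only finitely many pairs have $p-q\le K$. Indeed, the monomial attaining $q$
then lies in a finite set. This bounds $q$, hence $p$, and so confines both
monomials to finite sets.

A product $a_{(N)}a'$ is computed by reordering modes. Each commutator either
removes a pair $\beta_i,\gamma^i$, or absorbs a factor from $\fl$ into another
factor, shifting the index $n$ of the latter by plus or minus the degree of the
former. So every monomial $e$ in the product has $\nu(e)\le\Lambda$ and
$q(e)\le q+\Lambda$. If $p-q>2\Lambda$, a factor $\beta_k$ with $|k|=p$ can never
be removed, and then $p(e)\ge p-\Lambda$. Thus, for each $K$, only finitely many
pairs produce a monomial with $p(e)-q(e)\le K$.

It follows that the monomials produced form an admissible set, and that each
arises from finitely many pairs. Applying this twice, each coefficient of a triple
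product receives contributions from only finitely many triples of monomials. The
Borcherds identity is a linear relation among triple products, and is finite when
depths are bounded. So it passes from $\Mf$ to $\Mh$, as do the vacuum axioms.
\end{proof}

\end{document}
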